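\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}

\title{Two Theorems on Unbalanced Wilf-Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Wilf-equivalence $1234\sim\{1324,3416725\}$ of Burstein and Pantone: if $\beta$ is obtained from a direct sum $\alpha$ by reversing any number of increasing summands, of any lengths, then $\Av(\beta)$ has a subclass equinumerous with $\Av(\alpha)$. The proof settles the skew shape conjecture of Jel\'inek and Karpilovskij and a 2005 conjecture of Burstein. We also prove the conjecture of Burstein and Pantone that $\{2143,246135\}$ is Wilf-equivalent to $2413$.
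\end{abstract}

\maketitle

A permutation \emph{contains} a pattern $\sigma$ if it has a subsequence in the same relative order as $\sigma$, and it \emph{avoids} $\sigma$ otherwise. Let $\Av(\Pi)$ be the set of permutations avoiding all patterns in $\Pi$, and let $\Av_n(\Pi)$ consist of those of length $n$. A set of the form $\Av(\Pi)$ is a \emph{class}, and the minimal permutations outside a class form its \emph{basis}. We write $\Pi\sim\Pi'$ if $|\Av_n(\Pi)|=|\Av_n(\Pi')|$ for every $n$. Such a \emph{Wilf-equivalence} is \emph{unbalanced} if the lists of pattern lengths on its two sides differ, and these lists are its \emph{type}.

We draw a permutation $\pi$ on a square grid, with a point in column $j$ at height $\pi(j)$. Cells are indexed like matrix entries, so $(i,j)$ is in the $i$th row from the top. The \emph{direct sum} $\sigma\oplus\tau$ has a copy of $\tau$ northeast of a copy of $\sigma$. We put $\iota_k=12\cdots k$ and $\delta_k=k\cdots21$.

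Burstein and Pantone \cite{BP} proved that $1234\sim\{1324,3416725\}$ and conjectured that $2413\sim\{2143,246135\}$. Section~\ref{sec:family} generalizes their theorem, Section~\ref{sec:46} proves their conjecture, and Section~\ref{sec:conj} records what remains open.

\section{A Family of $(m)\sim(m,\dots)$ Wilf-Equivalences}\label{sec:family}

\begin{theorem}\label{thm:family}
Let $\alpha=\alpha_1\oplus\dots\oplus\alpha_s$, and let $\beta$ be obtained from $\alpha$ by reversing any number of those summands $\alpha_t$ that are increasing. Then there is a class $\CC\subseteq\Av(\beta)$ with exactly $|\Av_n(\alpha)|$ permutations of each length $n$. Equivalently, $\alpha\sim\{\beta\}\cup B$ for some set of patterns $B$.
\end{theorem}

For $\alpha=1\oplus12\oplus1$ our class is a symmetry of $\Av(1324,3416725)$. Two other cases were known. If only the first summand is reversed, one may take $B=\emptyset$, by Backelin, West and Xin \cite{BWX}. If a single summand of length $2$ is reversed, Jel\'inek has announced the result with $B$ finite (see \cite[Section 3]{BP}). Our $B$ need not be finite in general; see Theorem~\ref{thm:finite}.

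Taking $\alpha=\iota_m$ gives $|\Av_n(\beta)|\ge|\Av_n(\iota_m)|$ for every $n$ and every \emph{layered} pattern $\beta$ of length $m$, that is, every direct sum of decreasing permutations. The corresponding inequality between growth rates is due to B\'ona \cite{BonaLayered}.

We will compare two initial ideals of a single ideal. Khoroshkin \cite{Kh} recently used this method, with minors in Ferrers boards, to reprove the theorem of \cite{BWX}. We use products of minors in skew boards, which in general form a Gr\"obner basis for only one of the two orders.

\begin{definition}
Write $c\le c'$ if the cell $c$ is weakly southwest of $c'$. A \emph{board} is a set $L$ of cells of the $n\times n$ grid such that $c\le c'\le c''$ and $c,c''\in L$ imply $c'\in L$. Thus a submatrix lies in $L$ as soon as its southwest and northeast corners do. A \emph{transversal} of $L$ is a permutation of length $n$ with all its points in $L$. An occurrence of a pattern is \emph{in $L$} if the submatrix that it spans lies in $L$.
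\end{definition}

We work over $\mathbb Q$ with a variable $x_c$ for each cell $c\in L$, and write $x^\pi$ for the product of the variables at the points of $\pi$. Let $\prec$ be the lexicographic monomial order in which the variables decrease as the rows are read from top to bottom, each from left to right. Define $\prec'$ in the same way, but reading each row from right to left. The leading monomial of a $k\times k$ minor is a copy of $\delta_k$ for $\prec$ and a copy of $\iota_k$ for $\prec'$. We use the following classical result.

\begin{prop}[Narasimhan \cite{Nar}, Sturmfels \cite{Stu}]\label{prop:minors}
The $k\times k$ minors of a matrix of distinct variables form a Gr\"obner basis for $\prec'$. They generate the ideal of all polynomials that vanish on the matrices of rank less than $k$.
\end{prop}

Let $m=|\alpha|$. An $m\times m$ submatrix has square blocks of sizes $|\alpha_1|,\dots,|\alpha_s|$ running from its southwest corner to its northeast corner. If $\alpha_t$ is one of the reversed summands, let $g_t$ be the determinant of the $t$th block. Otherwise, let $g_t$ be the monomial given by a copy of $\alpha_t$ in that block. Let $J(L)$ be the ideal generated by the products $g_1\cdots g_s$ over all $m\times m$ submatrices lying in $L$. The leading monomial of such a product is a copy of $\beta$ for $\prec$ and a copy of $\alpha$ for $\prec'$.

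\begin{lemma}\label{lem:groebner}
For a transversal $\pi$ of $L$, the monomial $x^\pi$ is the $\prec'$-leading monomial of an element of $J(L)$ if and only if $\pi$ contains $\alpha$ in $L$.
\end{lemma}

\begin{proof}
If $\pi$ contains $\alpha$ in $L$, take a monomial multiple of a generator. Suppose that it does not. Put $P_t=\alpha_1\oplus\dots\oplus\alpha_t$, with $P_0$ empty. For $1\le t\le s$, let $L_t$ be the set of cells $c\in L$ such that $\pi$ has an occurrence of $P_{t-1}$ in $L$ strictly southwest of $c$, but has no occurrence of $P_t$ in $L$ weakly southwest of $c$.

The sets $L_t$ are pairwise disjoint boards. Moreover, $\pi$ has no occurrence of $\alpha_t$ in $L_t$. Indeed, the southwest corner of such an occurrence would supply an occurrence of $P_{t-1}$, and the two together would form an occurrence of $P_t$ in $L$ weakly southwest of a cell of $L_t$.

Let $G_t$ be the set of polynomials $g_t$ attached to all $|\alpha_t|\times|\alpha_t|$ submatrices lying in $L_t$. We claim that $G_t$ is a Gr\"obner basis for $\prec'$ in the variables of $L_t$. This is clear if it consists of monomials. If it consists of minors, then by Proposition~\ref{prop:minors} the leading monomial of any nonzero element of the ideal is divisible by a copy of $\iota_{|\alpha_t|}$. The cells of this copy belong to $L_t$, so the minor that it spans belongs to $G_t$. This proves the claim.

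The sets $G_t$ involve disjoint sets of variables, so their union $G$ is also a Gr\"obner basis. None of its leading monomials divides $x^\pi$. It therefore suffices to show that each generator $g_1\cdots g_s$ of $J(L)$ is a multiple of an element of $G$.

Choose the least $t$ such that $\pi$ has no occurrence of $P_t$ in $L$ weakly southwest of the northeast corner of the $t$th block. Such a $t$ exists because $P_s=\alpha$. By minimality, the whole $t$th block lies in $L_t$, and so $g_t\in G$.
\end{proof}

From now on, leading monomials refer to $\prec$. Call a transversal $\pi$ \emph{standard} for an ideal if $x^\pi$ is not the leading monomial of any of its elements. We grade polynomials by their degrees in every row and every column. All our ideals are homogeneous, and the monomials $x^\pi$ span one graded component.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
For any monomial order, the monomials that do not lead an element of $J(L)$ form a basis of the quotient by $J(L)$, in each degree. By Lemma~\ref{lem:groebner}, the standard transversals of $L$ are therefore as numerous as the transversals that avoid $\alpha$ in $L$. Every standard transversal avoids $\beta$ in $L$.

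Let $\CC$ be the set of permutations that are standard for $J(L)$ when $L$ is the whole grid. It remains to see that $\CC$ is a class. Suppose that $\pi$ contains $\rho\notin\CC$, and choose an element of the ideal with leading monomial $x^\rho$. Move its variables to the rows and columns of an occurrence of $\rho$ in $\pi$. This preserves $\prec$ and sends generators to generators, and the new leading monomial divides $x^\pi$. Hence $\pi\notin\CC$.
\end{proof}

For example, let $\alpha=1\oplus12\oplus1$ and $\beta=1324$. Modulo the ideal we have $x^{3612745}\equiv x^{3614725}\equiv x^{3416725}$, and the first of these monomials is greater than the last. Thus $\CC\subseteq\Av(1324,3612745)$. Since $3612745$ is the reverse complement of $3416725$, the count in \cite{BP} shows that equality holds.

The first paragraph of the proof also gives the following.

\begin{theorem}\label{thm:boards}
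Let $\alpha$ and $\beta$ be as in Theorem~\ref{thm:family}. Every board $L$ has at least as many transversals avoiding $\beta$ in $L$ as transversals avoiding $\alpha$ in $L$.
\end{theorem}

After a reflection, the case $\alpha=\iota_k$, $\beta=\delta_k$ is the skew shape conjecture of Jel\'inek and Karpilovskij \cite{JK}. It was known for $k\le2$ and for the restricted family of boards treated in \cite{JK}.

\bigskip

We now look more closely at the reversal of one inner summand.

\begin{theorem}\label{thm:finite}
Let $\sigma$ and $\tau$ be nonempty, let $k\ge2$, and let $\CC$ be the class constructed above for $\alpha=\sigma\oplus\iota_k\oplus\tau$ and $\beta=\sigma\oplus\delta_k\oplus\tau$.
\begin{enumerate}
\item The inequality $|\Av_n(\alpha)|\le|\Av_n(\beta)|$ is strict for all $n\ge2|\sigma|+2|\tau|+k+1$.
\item If $k=2$, every basis element of $\CC$ has length at most $2|\sigma|+2|\tau|+3$.
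\item If $k\ge3$, the basis of $\CC$ is infinite.
\end{enumerate}
\end{theorem}

The inequality in (1) was conjectured by Burstein \cite[Section 3]{EV}. Part (2) recovers the bound announced by Jel\'inek.

As in \cite{BWX,BP}, we freeze the outer points of a permutation $\pi$. Let $L_\pi$ be the board of cells that have an occurrence of $\sigma$ strictly to their southwest and an occurrence of $\tau$ strictly to their northeast. The points outside $L_\pi$ form the \emph{frame} of $\pi$. Deleting their rows and columns leaves a board with a transversal, the \emph{core} of $\pi$. Let $I_k(S)$ be the ideal generated by the $k\times k$ minors lying in a set of cells $S$. Call a transversal of $L$ \emph{$k$-standard} if it is standard for $I_k(L)$.

\begin{lemma}\label{lem:core}
A permutation belongs to $\CC$ if and only if its core is $k$-standard. Every transversal of a board is the core of a permutation whose frame consists of one copy of $\sigma$ for each minimal cell and one copy of $\tau$ for each maximal cell.
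\end{lemma}

\begin{proof}
A cell with an occurrence of $\sigma$ strictly to its southwest has such an occurrence within the frame: as long as the occurrence has a point in $L_\pi$, we can pass to another one southwest of that point. The same holds for $\tau$ and the northeast.

Now keep the frame and rearrange the other points within $L_\pi$, obtaining $\pi'$. By the preceding remark, $L_\pi\subseteq L_{\pi'}$. An occurrence of $\sigma$ or $\tau$ in $\pi'$ either is present in $\pi$ or has a point in $L_\pi$, which gives $L_{\pi'}\subseteq L_\pi$. So $\pi'$ and $\pi$ have the same frame.

In the degree of the permutations, the ideal defining $\CC$ is spanned by monomial multiples of its generators. By the above, these are exactly the products of the monomial of a frame with a monomial multiple, of the appropriate degree, of a $k\times k$ minor in the corresponding core board. This component of the ideal is thus a direct sum over frames, and the first assertion follows.

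For the second, use new rows and columns to insert a copy of $\sigma$ at the southwest vertex of each minimal cell and a copy of $\tau$ at the northeast vertex of each maximal cell. An old cell then lies in $L_\pi$ exactly when it lies in the given board. A point in an inserted $\sigma$ has only points of the same copy to its southwest, so it belongs to the frame. The same argument applies to $\tau$.
\end{proof}

Let $p=(i,j)$ be a point of a transversal of $L$. Among the cells $(i',j')\in L$ with $i'>i$ and $j'>j$, those with $(i',j)\in L$ form the \emph{row strip} of $p$, and those with $(i,j')\in L$ form its \emph{column strip}. The next lemma is in the spirit of the coloring description of secant ideals by Sturmfels and Sullivant \cite{SS}.

\begin{lemma}\label{lem:color}
Suppose that the points of a transversal $\pi$ of $L$ are colored with $k-1$ colors, and that every point has a strip containing no point of its own color. Then $\pi$ is $k$-standard.
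\end{lemma}

\begin{proof}
Give each row and column the color of its point. Let $\rho\ne\pi$ be a transversal of $L$ that also matches every row to a column of the same color. We claim that $x^\rho\succ x^\pi$.

Otherwise, in the first row $i$ where they differ, $\pi$ has a point $p=(i,j)$ and $\rho$ has a point $(i,j')$ with $j'>j$. The point of $\pi$ in column $j'$ has the color of $p$ and lies in the column strip of $p$. Now consider the rows of that color below row $i$. In these rows, $\rho$ has one more point in the first $j$ columns than $\pi$ does. So in one of them the point of $\rho$ is in the first $j$ columns and the point of $\pi$ is not. The latter point lies in the row strip of $p$, contrary to the hypothesis.

The matrix with a $1$ where the row and column have the same color, and a $0$ elsewhere, has rank less than $k$. Every element of $I_k(L)$ vanishes on it. By the claim, however, a homogeneous polynomial with leading monomial $x^\pi$ evaluates there to its leading coefficient.
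\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(1) Let $L$ be the $(k+1)\times(k+1)$ grid without its southwest and northeast corner cells. Exactly two $k\times k$ submatrices lie in $L$. Two transversals contain $\iota_k$ in $L$, while only one contains $\delta_k$ in $L$. By the count in the proof of Theorem~\ref{thm:family}, some transversal avoids $\delta_k$ in $L$ and is not $k$-standard. Lemma~\ref{lem:core} turns it into a member of $\Av(\beta)\setminus\CC$ of length $2|\sigma|+2|\tau|+k+1$. Repeatedly prepending a new maximum gives members of all greater lengths.

(2) Let $\pi\in\Av(\beta)\setminus\CC$. By Lemmas~\ref{lem:core} and~\ref{lem:color}, its core has a point $(i,j)$ with a point $(i',j')$ in its row strip and a point $(i'',j'')$ in its column strip. Neither point is in both strips, since $\pi$ avoids $\beta$. Hence $i<i'<i''$ and $j<j''<j'$.

The submatrices $\{i,i'\}\times\{j,j''\}$ and $\{i',i''\}\times\{j'',j'\}$ lie in the board. Their determinants generate an ideal containing
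\[
x_{ij}x_{i'j'}x_{i''j''}-x_{ij''}x_{i'j}x_{i''j'},
\]
whose first term is the leading one. Keep the three points, together with a flanking occurrence of $\sigma$ and of $\tau$ for each of the two submatrices. By Lemma~\ref{lem:core}, the resulting pattern is not in $\CC$, and its length is at most $2|\sigma|+2|\tau|+3$.

(3) Let $r=k-1\ge2$ and let $\ell$ be odd. Take single points $q_0,\dots,q_\ell$, copies $D_0$ and $D_{\ell+1}$ of $\delta_r$, and copies $D_1,\dots,D_\ell$ of $\delta_{r-1}$. Arrange them in the following orders:
\begin{align*}
\text{top to bottom:}\quad& q_0\,q_1\,D_1\,D_0\quad q_2\,q_3\,D_3\,D_2\quad\cdots\quad q_{\ell-1}\,q_\ell\,D_\ell\,D_{\ell-1}\quad D_{\ell+1},\\
\text{left to right:}\quad& q_0\,D_0\quad q_1\,q_2\,D_2\,D_1\quad q_3\,q_4\,D_4\,D_3\quad\cdots\quad q_\ell\,D_{\ell+1}\,D_\ell.
\end{align*}
Form $L$ by shortening rows on the right and columns at the bottom as follows, ignoring undefined symbols.
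\begin{itemize}
\item The row of $q_0$ ends at the last column of $D_0$.
\item For odd $t$, the row of $q_t$ ends at the last column of $D_{t+1}$, and the rows of $D_t$, $D_{t-1}$ and $q_{t+1}$ end at the last column of $D_t$.
\item For even $t$, the column of $q_t$ ends at the last row of $D_{t+1}$, and the columns of $D_t$, $D_{t-1}$ and $q_{t+1}$ end at the last row of $D_t$.
\end{itemize}
The ends move monotonically, so $L$ is a board, and our points form a transversal of it. Let $S_t$ be the column strip of $q_t$ for odd $t$ and its row strip for even $t$. The points in $S_t$ are $q_{t+1}$ and those of $D_{t+1}$. The points in the other strip of $q_t$ are those of $D_t$. Each point of $D_t$ has a strip whose only points are the later points of $D_t$.

We first show that deleting any $q_g$ with $1\le g\le\ell$, along with its row and column, leaves a $k$-standard transversal. Use distinct colors within each $D_t$. For $t<g$, give $q_t$ color $1$ or $2$ according to the parity of $t$, and omit that color from $D_{t+1}$. For $t>g$, give $q_t$ the color missing from $D_t$. Then Lemma~\ref{lem:color} applies.

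Next we show that the whole transversal is not $k$-standard. Let $w_t$ be the product of the variables at all $q_u$ and $D_u$ with $u\ge t$, and let $d_t$ be the minor spanned by $D_t$. By descending induction we find a homogeneous
\[
f_t\in I_k(L)+I_r(S_{t-1})
\]
with leading monomial $w_t$, where $S_{-1}=\emptyset$. The case $t=0$ is our assertion. Start with $f_{\ell+1}=d_{\ell+1}$.

Let $0\le t\le\ell$, and let $\mu$ be an $r\times r$ minor in $S_t$. Write $[K|M]$ for the minor on rows $K$ and columns $M$. If $t$ is odd, then $d_t=[K|M']$ and $\mu=[K'|M]$, where the rows $K$ come immediately below $q_t$, and $M$ consists of the $r$ columns between $q_t$ and $D_t$. The submatrix $(K\cup K')\times(M\cup M')$ lies in $L$. On matrices of rank at most $r$ we have Sylvester's identity
\[
[K|M']\,[K'|M]=\sum_{M''\subseteq M,\ |M''|=|K|}\pm\,[K|M'']\,[K'|M'\cup(M\setminus M'')],
\]
obtained by expanding the exterior product of the columns $M'$ in terms of the columns $M$. By Proposition~\ref{prop:minors}, it holds modulo $I_k(L)$. For even $t$ the same is true with rows and columns exchanged.

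Let $E$ be the ideal generated by the variables to the right of $q_t$ in its row. In either case, bordering a first factor $\nu$ on the right side with the row and column of $q_t$ gives a minor congruent to $x_{q_t}\nu$ modulo $E$. For $t\ge1$ this minor has size $r$ and lies in $S_{t-1}$. For $t=0$ it has size $k$ and lies in $L$. Hence
\[
x_{q_t}d_tf_{t+1}=f_t+e,\qquad f_t\in I_k(L)+I_r(S_{t-1}),\quad e\in E,
\]
where we may take $f_t$ and $e$ homogeneous of the same degree as $w_t$. The left side has leading monomial $w_t$. Since $q_t$ is the top point of $w_t$, every monomial of $e$ is smaller than $w_t$. This completes the induction.

By Lemma~\ref{lem:core}, a permutation with this core is outside $\CC$, but deleting any one of $q_1,\dots,q_\ell$ puts it in $\CC$. It therefore contains a basis element of length at least $\ell$, and $\ell$ can be arbitrarily large.
\end{proof}

\section{A $(4)\sim(4,6)$ Wilf-Equivalence}\label{sec:46}

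\begin{theorem}\label{thm:46}
The pattern $2413$ is Wilf-equivalent to $\{2143,246135\}$.
\end{theorem}

This is Conjecture 3.1 of \cite{BP}, recently restated by Bridges and Waite \cite{BW}. Burstein and Pantone proved the version in which both sides also avoid $3142$, and Bloom and Burstein \cite{BB} treated the other triples conjectured by Egge. Together with the computations reported in \cite[Section 3]{BP}, Theorem~\ref{thm:46} completes the classification of unbalanced Wilf-equivalences of type $(4)\sim(4,k)$.

One side has already been counted.

\begin{prop}[Stankova \cite{Sta}, B\'ona \cite{Bona}]\label{prop:bona}
We have $2413\sim1342$, and
\[
\sum_{n\ge0}|\Av_n(1342)|\,x^n=\frac{32x}{1+20x-8x^2-(1-8x)^{3/2}}.
\]
\end{prop}

To count the other side, we encode $2143$-avoiding permutations by words. The encoding rests on a separating lattice path, closely related to Fulton's description of their essential sets \cite{Ful}; see also \cite{Cas} for an encoding by walks.

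Consider words in the \emph{openers} $a,b$ and the \emph{closers} $\ba,\bb$. Match $a$ with $\ba$ like parentheses, and independently match $b$ with $\bb$. The matched pairs are \emph{$a$-arcs} and \emph{$b$-arcs}, and a word is \emph{closed} if all its openers and closers are matched.

Read $a$ and $\bb$ as east steps, and $\ba$ and $b$ as south steps. A closed word $W$ with $n$ arcs then traces a path from the northwest to the southeast vertex of the $n\times n$ grid. Each arc has one east step and one south step, so it selects a column and a row. The selected cells form a permutation $\pi(W)$. For instance,
\[
\pi(a\,a\,a\,\ba\,b\,\ba\,b\,\ba\,b\,\bb\,\bb\,\bb)=246135.
\]

\begin{lemma}\label{lem:words}
The permutations $\pi(W)$ are exactly those that avoid $2143$. Two closed words give the same permutation if and only if they are connected by the following moves on adjacent letters:
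\[
ab\leftrightarrow ba,\qquad \ba\bb\leftrightarrow\bb\ba,\qquad a\ba\leftrightarrow b\bb.
\]
\end{lemma}

\begin{proof}
Fix $\pi$ and a path. For each point, pair the step in its column with the step in its row. Label the pair $a,\ba$ if the east step comes first, and $b,\bb$ otherwise. These pairs are the arcs of the resulting word exactly when no two pairs of the same kind cross.

Two $a$-pairs cross exactly when their points form a $21$ southwest of a vertex of the path. The same holds for $b$-pairs and the northeast. Let $U$ be the set of grid vertices with a $21$ to their southwest, and $V$ the set of those with a $21$ to their northeast. Then the words encoding $\pi$ correspond to the paths that miss $U\cup V$.

If $\pi$ contains $2143$, some vertex lies in $U\cap V$. Every path passes weakly northeast or weakly southwest of it, so every path meets $U\cup V$.

Suppose that $\pi$ avoids $2143$, and take the highest path that misses $U$. Assume that a vertex $z$ of this path is in $V$. Then $z$ is not on the top or right edge, and by maximality its diagonal northeast neighbor $z^+$ is in $U$. Let $p'q'$ be a $21$ southwest of $z^+$ and let $pq$ be a $21$ northeast of $z$. The two quadrants share one row and one column. As $p$ is above the shared row and $q'$ is below it, these points are distinct, so $q'$ is strictly left of $p$. Likewise $p'$ is strictly below $q$. Thus $p'q'pq$ is a $2143$, a contradiction.

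Finally, if two paths miss $U\cup V$, so does every path between their lower and upper envelopes. The paths that miss $U\cup V$ are therefore connected by exchanges of an adjacent east step and south step. If the two steps belong to one arc, the exchange is the third move. If they belong to arcs of different kinds, it is one of the first two moves. They cannot belong to different arcs of the same kind, since these would then cross. Conversely, each move preserves $\pi(W)$.
\end{proof}

To count each permutation once without losing a symmetry, we use signs. Add a fifth letter $\circ$. It takes no part in the matching and is not an arc, but it is replaced by $a\ba$ when we compute $\pi(W)$. Call a word \emph{reduced} if it has no factor $ab$ and no factor $\ba\bb$. Its \emph{weight} has a factor $x$ for each arc and a factor $-x$ for each $\circ$.

\begin{lemma}\label{lem:signs}
For $\pi\in\Av_n(2143)$, the weights of the reduced closed words encoding $\pi$ sum to $x^n$.
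\end{lemma}

\begin{proof}
Cut a closed four-letter word wherever a closer is followed by an opener. Each piece is a run of openers followed by a run of closers, and the moves act on the pieces independently. Suppose that a piece has $p,q,p',q'$ copies of $a,b,\ba,\bb$. The moves turn it into exactly those pieces whose letter counts are
\[
(p-i,\ q+i,\ p'-i,\ q'+i),\qquad -\min(q,q')\le i\le\min(p,p').
\]

Cut five-letter words in the same way, reading $\circ$ as $a\ba$. Such a word is reduced exactly when each piece has the form $b^*a^*\bb^*\ba^*$ or $b^*a^*{\circ}\,\bb^*\ba^*$, where a star allows any number of copies. Every $i$ above gives one piece of the first form, and every $i$ except the largest gives one of the second form. So the signed number of choices for each piece is $1$.
\end{proof}

Say that four arcs form a \emph{bad quadruple} if their letters appear in the order
\[
a\,a\,b\,\ba\,b\,\ba\,\bb\,\bb.
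\]

\begin{lemma}\label{lem:bad}
For a reduced closed word $W$, the permutation $\pi(W)$ contains $246135$ if and only if $W$ has a bad quadruple.
\end{lemma}

\begin{proof}
Let $c_i$ and $r_i$ be the positions along the path of the east and south steps of a point named $i$. Points $1,\dots,6$ play these roles in an occurrence of $246135$ exactly when
\begin{equation}\label{eq:occ}
c_2<c_4<c_6<c_1<c_3<c_5\quad\text{and}\quad r_6<r_5<r_4<r_3<r_2<r_1.
\end{equation}
Suppose that \eqref{eq:occ} holds. Then $c_6<r_5$, since otherwise $6$ and $5$ would be crossing $b$-arcs. Similarly $r_2<c_1$. It follows that $2,4,5,3$ form a bad quadruple. None of them comes from a $\circ$, because none has adjacent steps.

Conversely, name the arcs of a bad quadruple $2,4,5,3$ in the order in which they open. As $W$ has no factor $ab$, one of the letters $\ba,\bb,\circ$ occurs between $c_4$ and $r_5$. Name its point $6$. Both of its steps precede $r_5$, and $c_6>c_4$; for the letter $\ba$, the latter holds because arc $4$ is still open. In the same way, one of $a,b,\circ$ occurs between $r_2$ and $c_3$. It gives a point $1$ with both steps after $r_2$ and with $c_1<c_3$. Now \eqref{eq:occ} holds.
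\end{proof}

Say that an $a$-arc and a $b$-arc are \emph{linked} if their letters appear in the order $a\,b\,\ba\,\bb$. The connected components of this relation are the \emph{clusters} of the word. (Closed four-letter words without links are the classical code for planar maps \cite{WL}.) The \emph{mirror image} of a word is obtained by reversing it and exchanging $a\leftrightarrow\bb$ and $\ba\leftrightarrow b$. This operation preserves reduced words, links and bad quadruples.

\begin{lemma}\label{lem:cluster}
A word has no bad quadruple if and only if, in each cluster, all the openers precede all the closers.
\end{lemma}

\begin{proof}
A bad quadruple lies in one cluster and has an opener after a closer.

Conversely, suppose that there is no bad quadruple. Grow a cluster from a linked pair, adding one arc at a time and keeping it connected. Assume that the old arcs have all their openers before all their closers. Then the old $a$-arcs are nested, and the first old closer is an $\ba$. By mirror symmetry, we may assume that the new arc is a $b$-arc $f$. Since $f$ is linked to an old arc, it closes after all the old openers.

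If the property fails, some old $a$-arcs close before $f$ opens, while others, including one linked to $f$, close afterwards. Let $e'$ be the last of the first group to close, and let $e$ be the first of the second group to close. Then $e$ is linked to $f$. By connectivity, some old $b$-arc $f'$ is linked to an $a$-arc in each group. It opens after $e'$ opens and closes after $e$ closes. So $e,e',f',f$ form a bad quadruple, a contradiction.
\end{proof}

\begin{definition}
A word is \emph{good} if it is reduced, has no bad quadruple, and has no unmatched $\ba$ or $b$. Let $H=H(u,v)\in\mathbb Z[[x,u,v]]$ be the total weight of the good words, with an extra factor $u$ for each unmatched $\bb$ and $v$ for each unmatched $a$.
\end{definition}

By Lemmas~\ref{lem:words}--\ref{lem:bad}, the series we want is
\[
F=H(0,0)=\sum_{n\ge0}|\Av_n(2143,246135)|\,x^n.
\]
Taking mirror images shows that $H(u,v)=H(v,u)$. We need four auxiliary series.
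\begin{itemize}
\item Good words not ending in $a$ are counted by $(1-v)H$. Put
\[
A(v)=\sum_{d\ge0}A_dv^d=(1-v)H(0,v).
\]
\item Appending $\ba$ to a good word with an unmatched $a$ creates no link. So the good words not ending in $\ba$ are counted by
\[
\widetilde H(u,v)=H(u,v)-x\,\frac{H(u,v)-H(u,0)}{v}.
\]
\item The nonempty good words that neither begin with $\bb$ nor end in $\ba$ are counted by
\[
G(u,v)=(1-u)\widetilde H(u,v)-1.
\]
\item Let $Z\in x\mathbb Z[[x]]$ be the unique solution of $Z=xA(Z)$. It counts plane trees in which a vertex with $d$ children has weight $xA_d$.
\end{itemize}

By Lemma~\ref{lem:cluster}, a cluster of a good word with more than one arc spells a closed word of the form
\begin{equation}\label{eq:skeleton}
a^{m_1}b\,a^{m_2}b\cdots a^{m_q}b\;\;\ba\,\bb^{n_p}\cdots\ba\,\bb^{n_2}\,\ba\,\bb^{n_1},\qquad m_1,n_1\ge1.
\end{equation}
Call a closed word of this form a \emph{skeleton} if its arcs make up a single cluster.

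\begin{lemma}\label{lem:trees}
For fixed $m_1,n_1\ge1$, the sum of $\prod_{t=2}^q(xA_{m_t})\prod_{s=2}^p(xA_{n_s})$ over all skeletons is $Z^{m_1+n_1-2}$.
\end{lemma}

\begin{proof}
Number the arcs of each kind in \eqref{eq:skeleton} from the outside in. Put $\mu_t=m_1+\dots+m_t$ and $\nu_s=n_1+\dots+n_s$. The $s$th $a$-arc is linked to the $t$th $b$-arc exactly when $s\le\mu_t$ and $t\le\nu_s$.

Explore the word starting from $(s,t)=(1,1)$. If $s<\mu_t$, increase $s$ by one and record the new $n_s$. Otherwise, if $t<\nu_s$, increase $t$ by one and record the new $m_t$. If neither holds, stop. At every stage the two current arcs are linked. At the end we have $s=\mu_t$ and $t=\nu_s$, so no visited arc is linked to an unvisited one. The word is therefore a skeleton exactly when the exploration ends at $(p,q)$.

The quantity $(\mu_t-s)+(\nu_s-t)$ starts at $m_1+n_1-2$ and changes by $d-1$ when $d$ is recorded. The exploration stops when this quantity first equals $0$. Conversely, any sequence of nonnegative integers that first brings it to $0$ at its last term determines a unique skeleton by the same rule. These sequences are the \L ukasiewicz codes of ordered forests of $m_1+n_1-2$ plane trees.
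\end{proof}

\begin{lemma}\label{lem:equation}
Let $Q(u,v)=\dfrac{(1-v)H(u,v)-(1-Z)H(u,Z)}{v-Z}$. Then
\begin{equation}\label{eq:main}
G(u,v)=(v-x)H+x(1-v)H\,\widetilde H(0,v)+x^2F\,G(Z,v)\,Q(u,v).
\end{equation}
\end{lemma}

\begin{proof}
Good words ending in an unmatched $\bb$ are counted by $u\widetilde H$. Hence $G=\widetilde H-1-u\widetilde H$ also counts the good words that end in $a$, in $\circ$, or in a matched $\bb$. The first two endings contribute $(v-x)H$. Let $W$ end in a matched $\bb$, and let $C$ be the cluster of that arc.

If $C$ is a single arc, then $W=X\,b\,Y\,\bb$. Here $X$ is any good word not ending in $a$, and $Y$ is any good word that has no unmatched $\bb$ and does not end in $\ba$. This gives the second term.

Otherwise $C$ spells a skeleton \eqref{eq:skeleton}. Cut $W$ at the letters $b$ and $\ba$ of $C$, which we call the \emph{cut letters}:
\[
W=X_1\,b\,X_2\,b\cdots X_q\,b\;S\;\ba\,Y_p\cdots\ba\,Y_2\,\ba\,Y_1\bb.
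\]
We claim that no arc $e$ outside $C$ encloses a cut letter. If it encloses the cut letter of $f\in C$, then it encloses all of $f$, because arcs of one kind do not cross and $e$ is not linked to $f$. In turn, $f$ encloses the cut letter of every arc linked to it. By connectivity, $e$ encloses all of $C$. This is impossible, since $C$ contains the last letter of $W$.

So each arc outside $C$ lies within one factor. Also, no unmatched $a$ lies inside an $a$-arc, and no unmatched $\bb$ lies inside a $b$-arc. The factors are therefore good words which, taken on their own, satisfy the following conditions.
\begin{itemize}
\item For $t\ge2$, the word $X_t$ has $m_t$ unmatched letters, all equal to $a$, and does not end in $a$. Such words have total weight $A_{m_t}$.
\item The word $S$ is closed. Such words have total weight $F$.
\item For $s\ge2$, the word $Y_s$ has $n_s$ unmatched letters, all equal to $\bb$, and does not begin with $\bb$. By mirror symmetry, such words have total weight $A_{n_s}$.
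\item The word $Y_1$ is one of those counted by $G$, and has $n_1-1$ unmatched letters $\bb$.
\item The word $X_1$ has $j\ge m_1$ unmatched letters $a$ and does not end in $a$. Of these, $j-m_1$ remain unmatched in $W$.
\end{itemize}

Conversely, any skeleton and any such factors assemble into a reduced word in which the arcs of the cut letters spell that skeleton. An arc within a factor encloses no cut letter, so it can be linked only to arcs in the same factor. The assembled word is thus good by Lemma~\ref{lem:cluster}, and it has the given decomposition.

Now sum over skeletons using Lemma~\ref{lem:trees}. The two outermost arcs of $C$ contribute $x^2$, and $S$ contributes $F$. Summing $Z^{n_1-1}$ over the choices of $Y_1$ gives $G(Z,v)$. Finally,
\[
\sum_{m_1=1}^jZ^{m_1-1}v^{j-m_1}=\frac{v^j-Z^j}{v-Z},
\]
so the choices of $X_1$ and $m_1$ give $Q(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:46}]
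Put $N(v)=(1-Z)H(Z,v)=(1-Z)H(v,Z)$. The definitions, the symmetry of $H$, and $xA(Z)=Z$ give
\begin{align*}
vG(u,v)&=(v-x)(1-u)H+xA(u)-v,\\
vG(Z,v)&=(v-x)N(v)-(v-Z),\\
v\widetilde H(0,v)&=(v-x)H(0,v)+xF,\\
(v-Z)Q(u,v)&=(1-v)H-N(u).
\end{align*}
Multiply \eqref{eq:main} by $v$ and substitute these expressions. The two terms $\pm x^2F(1-v)H$ cancel, leaving
\begin{equation}\label{eq:kernel}
(v-x)\Big[\big(1-u-v-xA(v)\big)H-x^2FN(v)Q(u,v)\Big]=v-xA(u)+x^2FN(u).
\end{equation}
Setting $v=x$ shows that $xFN(u)=A(u)-1$. The right side of \eqref{eq:kernel} is then $v-x$, so the bracket equals $1$. At $u=0$, writing $A=A(v)$, this reads
\[
(1-v-xA)\frac{A}{1-v}-(A-1)\frac{xA-Z}{v-Z}=1,
\]
which simplifies to
\begin{equation}\label{eq:quadratic}
x(1-Z)A^2-(1-v)(v+x)A+v(1-v)=0.
\end{equation}
Since $A(0)=F$, setting $v=0$ gives $1-Z=1/F$.

We finish with the quadratic method of Tutte and Brown. Completing the square in \eqref{eq:quadratic} gives
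\[
\left(\frac{2xA}{F}-(1-v)(v+x)\right)^2=(1-v)\left((1-v)(v+x)^2-\frac{4xv}{F}\right).
\]
The equation $T=x\big(\frac{2A(T)}{(1-T)F}-1\big)$ has a unique power series solution $T=x+O(x^2)$. The left side above and its derivative in $v$ both vanish at $v=T$. Therefore
\[
(1-T)(T+x)^2=\frac{4xT}{F}\qquad\text{and}\qquad(T+x)(2-3T-x)=\frac{4x}{F}.
\]
Eliminating $F$ gives $x=T-2T^2$. Then $T+x=2T(1-T)$, and so
\[
F=\frac{1-2T}{(1-T)^3}=1+x+2x^2+6x^3+23x^4+103x^5+512x^6+\cdots.
\]
Finally, $1-8x=(1-4T)^2$, from which
\[
1+20x-8x^2-(1-8x)^{3/2}=32T(1-T)^3.
\]
Since $32x=32T(1-2T)$, the series in Proposition~\ref{prop:bona} equals $F$.
\end{proof}

\section{A Conjecture and Some Questions}\label{sec:conj}

Theorem~\ref{thm:family} does not promise a finite set $B$, and Theorem~\ref{thm:finite} shows that our construction does not provide one when a single inner summand of length at least $3$ is reversed. We have not ruled out a different, finite choice of $B$. We expect that there is none, although Theorem~\ref{thm:finite} is our only evidence.

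\begin{conjecture}
There is no finite set $B$ such that $12345\sim\{14325\}\cup B$.
\end{conjecture}

Neither of our main proofs is bijective. An explicit injection for Theorem~\ref{thm:boards} might lead to a combinatorial description of the $k$-standard transversals for $k\ge3$. For Theorem~\ref{thm:46}, Burstein and Pantone \cite{BP} asked for a bijection that preserves avoidance of $3142$, and we have not found an explicit one.

\end{document}
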